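\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\udens}{\overline{\operatorname{dens}}\,}

\title[A short proof of Menet's theorem on inverses]{A short proof of Menet's theorem on inverses of $\mathcal{U}$-frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of Menet's theorem that $\U$-frequent hypercyclicity does not pass from an invertible operator on $\ell^p(\N)$, $1\le p<\infty$, to its inverse. The proof also applies to $c_0(\N)$.
\end{abstract}
\maketitle

\section{Introduction}

In this note, $X$ is one of the real or complex spaces $\ell^p(\N)$, $1\le p<\infty$, or $c_0(\N)$. Given an operator $T$ on $X$, a vector $x$ and a set $V\subset X$, we write $\mathcal N_T(x,V)=\{n\ge0:T^nx\in V\}$. The vector $x$ is \emph{hypercyclic} for $T$ if $\mathcal N_T(x,V)$ is non-empty for all non-empty open sets $V$. It is \emph{$\U$-frequently hypercyclic} if all these sets have positive upper density, where
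\[
\udens E=\limsup_{m\to\infty}\frac{\#(E\cap[0,m))}{m},
\]
and \emph{frequently hypercyclic} if they all have positive lower density. The same adjectives apply to an operator having such a vector. Frequent hypercyclicity is due to Bayart and Grivaux~\cite{BG}, and its upper version to Shkarin~\cite{Shkarin}.

By Birkhoff's transitivity theorem, hypercyclicity passes from an invertible operator to its inverse. Grosse-Erdmann~\cite{GE} asked whether $\U$-frequent hypercyclicity does too, as happens for bilateral weighted shifts on $\ell^p(\Z)$ and $c_0(\Z)$ \cite{BR,GE}. Menet~\cite{MenetU} gave a counterexample on each space $\ell^p(\N)$, and then a counterexample on $\ell^1(\N)$ to the analogous statement for frequent hypercyclicity~\cite{MenetF}. The proof in \cite{MenetU}, which is the only earlier proof that we know of, relies on the theory of operators of C-type developed in \cite{MenetC,GMM}.

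We give a short proof of the result of \cite{MenetU} (Theorem~\ref{main}), using only the Neumann series and Baire's theorem. Two changes account for the simplification. First, each block of our operator is coupled to a whole vector, taken from a dense sequence, instead of a basis vector. A target can then be approximated by iterating a multiple of one basis vector. This removes the tree of blocks, the computation of the inverse and the successive corrections of \cite[Sections 2 and 3]{MenetU}. Second, we bound an orbit from below by following a single coordinate, chosen in the last block that has passed a large coefficient through its coupling (Lemma~\ref{last}). A union bound then replaces the general criterion \cite[Lemma 4.1]{MenetU}, with its recursive selection of blocks and its case analysis, as well as the estimates from \cite{GMM} needed to apply it.

Several ingredients are borrowed. Weighted cyclic blocks, the change of sign that makes finite sequences periodic, and the comparison of a block with what it receives from later blocks come from \cite{MenetC}. The asymmetric shape of the weights is adapted from \cite{MenetU}. The splitting into cyclic shifts and a compact part appears in \cite{GMM}, and our Baire argument with periodic points follows \cite{BoGE} and \cite[Theorem 5.14]{GMM}. Placing prescribed vectors at the ends of blocks is familiar from constructions of Read's type, such as \cite{BM}. General background can be found in \cite{BMbook,GEP}.

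\section{An invertible variant of the operators of C-type}

Let $D$ be the countable dense set of finite sequences whose coordinates have rational real and imaginary parts. Fix a sequence $(u_k)_{k\ge1}$ in $D$ in which every element of $D$ occurs infinitely often, and such that $u_k$ is supported by the first $k-1$ coordinates (so $u_1=0$). The last condition can always be met by inserting zero vectors in the sequence.

The construction depends on one sequence of integers $h_k\ge4^k$, chosen below. Put $N_k=h_k^3$ and cut the canonical basis of $X$ into consecutive blocks $(e_{k,j})_{0\le j<N_k}$, $k\ge1$. The index $j$ is read modulo $N_k$, and all intervals are intervals of integers. Let $X_k$ be the span of the first $k$ blocks, with $X_0=\{0\}$ and $N_0=1$. Note that $u_k\in X_{k-1}$. Set
\[
A_k=\bigl([-h_k^2,-h_k]\cup\{h_k^2\}\bigr)+N_k\Z,
\qquad
w_k(j)=\min\bigl\{1,4^{\operatorname{dist}(j,A_k)-h_k}\bigr\}\quad(j\in\Z).
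\]
The weight $w_k$ is $N_k$-periodic and satisfies
\begin{equation}\label{weight}
w_k(0)=1,\qquad w_k=4^{-h_k}\ \text{on }A_k,\qquad \frac14\le\frac{w_k(j+1)}{w_k(j)}\le4 .
\end{equation}
It has a wide valley just to the left of $0$ and a narrow valley far to the right of $0$. This asymmetry is what will distinguish $T$ from $T^{-1}$.

We put $f_{k,j}=w_k(j)e_{k,j}$ and $y_k=2^{-h_k}u_k$, and we define $T$ on finite sequences by
\[
Tf_{k,j}=
\begin{cases}
f_{k,j+1}&\text{if }0\le j<N_k-1,\\
y_k-f_{k,0}&\text{if }j=N_k-1.
\end{cases}
\]
Each space $X_k$ is invariant under $T$.

The integers $h_k$ are chosen by induction. Suppose that $h_1,\dots,h_{k-1}$ are fixed and that $T^{2N_{k-1}}=I$ on $X_{k-1}$. The orbit of $u_k$ is then finite and does not depend on $h_k$. Since $h^32^{-h}\to0$, we can take for $h_k\ge4^k$ a multiple of $2N_{k-1}$ so large that
\begin{equation}\label{small}
N_k\sup_{n}\|T^ny_k\|\le2^{-k}.
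\end{equation}
In particular, $T^{h_k}=I$ on $X_{k-1}$. From $T^{N_k}f_{k,0}=y_k-f_{k,0}$ and $T^{N_k}y_k=y_k$ we get $T^{2N_k}f_{k,0}=f_{k,0}$. As $f_{k,j}=T^jf_{k,0}$ for $0\le j<N_k$, it follows that $T^{2N_k}=I$ on $X_k$, which completes the induction.

Thus all finite sequences are periodic. Moreover, for every $n\in\Z$,
\begin{equation}\label{orbit}
T^nf_{k,0}=
\begin{cases}
f_{k,n}&\text{if $\lfloor n/N_k\rfloor$ is even},\\
T^ny_k-f_{k,n}&\text{if $\lfloor n/N_k\rfloor$ is odd},
\end{cases}
\end{equation}
because this holds for $0\le n<2N_k$ and both sides are $2N_k$-periodic in $n$.

\begin{prop}\label{invertible}
The map $T$ extends to a bounded invertible operator on $X$.
\end{prop}

\begin{proof}
Write $T=R+K$, where $R$ is obtained by deleting $y_k$ from the definition of $T$. By \eqref{weight}, $R$ permutes the canonical basis up to factors of modulus between $1/4$ and $4$, so $R$ is bounded and invertible with $\|R^{-1}\|\le4$. The map $K$ sends $e_{k,N_k-1}$ to $y_k/w_k(-1)$ and the other basis vectors to $0$. Since $N_k\ge64$, \eqref{weight} and \eqref{small} give $\|K\|\le4\sum_k\|y_k\|\le1/16$. Hence $\|R^{-1}K\|<1$, and $T=R(I+R^{-1}K)$ is invertible.
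\end{proof}

\section{$T^{-1}$ has a $\U$-frequently hypercyclic vector}

Under $T^{-1}$, a small vector placed in the narrow valley of the $k$th block grows and releases a copy of $u_k$ after about $h_k^2$ steps. It then falls into the wide valley, where it stays small for about $h_k^2$ further steps.

\begin{prop}\label{positive}
The operator $T^{-1}$ is $\U$-frequently hypercyclic.
\end{prop}

\begin{proof}
Let $z_k=2^{h_k}f_{k,h_k^2}=2^{h_k}T^{h_k^2}f_{k,0}$, so that $\|z_k\|=2^{-h_k}$. If $h_k^2+h_k\le n<2h_k^2$, then $h_k^2-n$ belongs to $A_k\cap[-N_k,0)$. Since $T^{h_k^2}u_k=u_k$, formula \eqref{orbit} gives
\begin{equation}\label{shadow}
\|T^{-n}z_k-T^{-n}u_k\|=2^{h_k}\|f_{k,h_k^2-n}\|=2^{-h_k}
\qquad(h_k^2+h_k\le n<2h_k^2).
\end{equation}

Let $V$ be an open ball with centre $v\in D$ and rational radius, and fix $d\ge1$ with $T^dv=v$. For $M\ge1$, the set
\[
G_{V,M}=\bigcup_{m\ge M}\Bigl\{x\in X:\#\{0\le n<m:T^{-n}x\in V\}\ge\frac{m}{3d}\Bigr\}
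\]
is open. To see that it is dense, take $x\in D$ and let $k$ run through the infinitely many indices for which $u_k=v-x$. By \eqref{shadow}, we have $\|T^{-n}(x+z_k)-v\|=2^{-h_k}$ for every multiple $n$ of $d$ in $[h_k^2+h_k,2h_k^2)$. There are at least $(h_k^2-h_k)/d-1$ such multiples. Taking $m=2h_k^2$, we see that $x+z_k\in G_{V,M}$ when $k$ is large, while $x+z_k\to x$.

By Baire's theorem, some vector $x$ lies in all of the countably many sets $G_{V,M}$. It satisfies $\udens\mathcal N_{T^{-1}}(x,V)>0$ for each of the balls $V$, and these balls form a base of the topology.
\end{proof}

\section{$T$ has no $\U$-frequently hypercyclic vector}

Under $T$, a coordinate that has just passed the end of its block moves away from the wide valley. From then on it spends only a small proportion of its time in the valleys. It is important that this holds over every initial interval of time, however short. Let $E_k=\{i\ge0:w_k(i)<1\}$.

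\begin{lemma}\label{count}
For all $k,m\ge1$, we have $\#(E_k\cap[0,m))\le12m/h_k$.
\end{lemma}

\begin{proof}
Write $h=h_k\ge4$. The points of $E_k$ are non-negative and at distance less than $h$ from $A_k$, so
\[
E_k\subset(h^2-h,h^2+h)\cup\bigcup_{q\ge1}(qh^3-2h^2,qh^3+2h^2).
\]
The first interval has at most $2h$ points and meets $[0,m)$ only if $m\ge h^2/2$, so it contributes at most $4m/h$ points. The interval of index $q$ has at most $4h^2$ points and meets $[0,m)$ only if $q\le2m/h^3$, so these intervals together contribute at most $8m/h$ points.
\end{proof}

Given $x\in X$, we write its expansion in the canonical basis as
\[
x=\sum_{k\ge1}\sum_{0\le j<N_k}a_{k,j}f_{k,j}
\]
and we set
\[
t_k=\min\{N_k-j:0\le j<N_k,\ |a_{k,j}|\ge2\},\qquad\min\emptyset=\infty .
\]
Thus $t_k$ is the first time at which a coefficient of $x$ of modulus at least $2$ passes the end of the $k$th block.

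\begin{lemma}\label{last}
Let $x\in X$ and $n\ge0$. If $t_k\le n$ for some $k$, then there is a largest such $k$, and it satisfies
\[
\|T^nx\|\ge2w_k(n-t_k)-1 .
\]
\end{lemma}

\begin{proof}
If $t_k\le n$, then by \eqref{weight} the coordinate of $x$ along $e_{k,N_k-t_k}$ has modulus at least $2w_k(-t_k)\ge2\cdot4^{-n}$. The coordinates of $x$ tend to $0$, so this happens for only finitely many $k$. Let $k$ be the largest one. We use \eqref{orbit} to estimate the coordinate along $e_{k,n-t_k}$ of
\[
T^nx=\sum_{l\ge1}\sum_{0\le j<N_l}a_{l,j}\,T^{j+n}f_{l,0}.
\]
\begin{itemize}
\item The terms with $l<k$ lie in $X_{k-1}$ and contribute nothing.
\item Among the terms with $l=k$, only the one with $j=N_k-t_k$ contributes, and its contribution has modulus at least $2w_k(n-t_k)$.
\item A term with $l>k$ can contribute only if $j+n\ge N_l$. In that case $N_l-j\le n<t_l$, so $|a_{l,j}|<2$, and the contribution has modulus at most $2\|T^{j+n}y_l\|$. By \eqref{small}, these bounds add up to at most $\sum_{l>k}2\cdot2^{-l}\le1$.
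\end{itemize}
This coordinate therefore has modulus at least $2w_k(n-t_k)-1$.
\end{proof}

\begin{prop}\label{negative}
If $x$ is hypercyclic for $T$, then $\udens\{n\ge0:\|T^nx\|<1\}=0$. In particular, $T$ is not $\U$-frequently hypercyclic.
\end{prop}

\begin{proof}
Fix $r\ge1$. The upper density in question does not change when $x$ is replaced by a point of its orbit. Since this orbit is dense, we may assume that $|a_{r,0}|\ge2$, so that $t_r<\infty$. If $n\ge t_r$ and $\|T^nx\|<1$, then Lemma~\ref{last} provides $k\ge r$ with $t_k\le n$ and $w_k(n-t_k)<1$, that is, with $n\in t_k+E_k$. Hence, by Lemma~\ref{count}, for every $m\ge1$,
\[
\#\{0\le n<m:\|T^nx\|<1\}\le t_r+\sum_{k\ge r}\#(E_k\cap[0,m))\le t_r+12m\sum_{k\ge r}4^{-k}.
\]
The upper density is thus at most $16\cdot4^{-r}$, and $r$ is arbitrary.
\end{proof}

\begin{theorem}\label{main}
Let $X=\ell^p(\N)$ with $1\le p<\infty$, or $X=c_0(\N)$. Then $X$ supports an invertible $\U$-frequently hypercyclic operator $S$ for which $S^{-1}$ is not $\U$-frequently hypercyclic.
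\end{theorem}

\begin{proof}
Take $S=T^{-1}$ and apply Propositions~\ref{invertible}, \ref{positive} and~\ref{negative}.
\end{proof}

\end{document}
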